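\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cvol}{\widetilde{\operatorname{vol}}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

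\title[Systoles and Volumes of Subvarieties]{Systoles and Volumes of Subvarieties of\\ Complex Ball Quotients: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a non-compact complex hyperbolic manifold of finite volume with unipotent cusps. Memariansorkhabi gave lower bounds for the K\"ahler volume, the degree and the canonical volume of subvarieties of $X$ in terms of the systole. We derive bounds for all three from one trace computation and the maximum principle.

For the degree and the canonical volume, we obtain stronger inequalities under a weaker hypothesis. The K\"ahler volume bound is false as originally printed, and we give counterexamples in every ambient dimension. We prove it with $\sys(X)/8$ in place of $\sys(X)/2$, which is the bound that the original method yields.
\end{abstract}

\maketitle

\section{Introduction}

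Let $\Gamma\subset\mathrm{PU}(n,1)$ be a non-uniform lattice with no torsion, all of whose parabolic elements are unipotent, and put $X=\Gamma\backslash\B^n$. As in \cite{Mem23}, lengths and volumes are measured in the Bergman metric of holomorphic sectional curvature $-1$, and $\sys(X)$ is the infimum of the lengths of closed geodesics. Subvarieties are closed and irreducible.

The purpose of this paper is to simplify the proofs of the two volume theorems of \cite{Mem23}. The first of them, \cite[Theorem A]{Mem23}, asserts that a subvariety $V\subset X$ of dimension $m>0$ satisfies
\begin{equation}\label{printed}
\vol_X(V)\ge\frac{(4\pi)^m}{m!}\sinh^{2m}\big(\sys(X)/2\big).
\end{equation}
We do not prove \eqref{printed}, because it is false. For every $n$ there is an $X$ containing a curve of volume at most $4\pi$, for which the right side is at least $45\pi$ (Proposition \ref{example}). We prove the following corrected statement.

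\begin{maintheorem}[Theorem \ref{kahler}]\label{A}
Every subvariety $V\subset X$ of dimension $m>0$ satisfies
\[
\vol_X(V)\ge\frac{(4\pi)^m}{m!}\sinh^{2m}\big(\sys(X)/8\big).
\]
\end{maintheorem}

The change of constant is not a cost of the simplification. It comes from two factors of $2$ in \cite{Mem23}. The points found there have \emph{displacement} at least $\sys(X)/2$, which gives injectivity radius at least $\sys(X)/4$ rather than $\sys(X)/2$. Also, the Hwang--To inequality is quoted with $\sinh(r)$, whereas in curvature $-1$ it holds with $\sinh(r/2)$. The corrected quantity $\sinh^{2m}(\sys(X)/8)$ already appears in recent work of Akdenizli and Memariansorkhabi \cite[\S4.3]{AM}, which relies on \cite{Mem23}.

The second theorem holds at full strength, and we improve it. Let $\Xb$ be the toroidal compactification of $X$. For an $m$-dimensional subvariety $V\subset\Xb$, put $\deg_{\Xb}(V)=K_{\Xb}^m\cdot V$, and let $\cvol_V$ be the volume of the canonical bundle of a smooth projective model of $V$.

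\begin{maintheorem}[Theorem \ref{canonical}]\label{B}
Assume $\sys(X)\ge 11$. Every subvariety $V\subset\Xb$ of dimension $m>0$ which meets $X$ satisfies
\begin{align*}
\cvol_V&\ge m^m\sinh^{2m}\big(\sys(X)/8\big),\\
\deg_{\Xb}(V)&\ge n^m\sinh^{2m}\big(\sys(X)/8\big).
\end{align*}
\end{maintheorem}

For $s\ge11$ we have $\sinh^2(s/8)>e^{s/4}/5>e^{s/16}/4\pi$. Hence Theorem \ref{B} contains \cite[Theorem B]{Mem23}, which assumes $\sys(X)\ge4\ln(5n+(8\pi)^4)>51$ and concludes that
\[
\cvol_V>\Big(\frac m{4\pi}\Big)^me^{m\sys(X)/16},\qquad
\deg_{\Xb}(V)>\Big(\frac n{4\pi}\Big)^me^{m\sys(X)/16}.
\]

\subsection*{Previous results and comparison}
\begin{itemize}[leftmargin=*]
\item The compact case is due to Hwang and To \cite{HT99}. The plan of finding a thick point on $V$ and applying their inequality there is that of \cite{Mem23}. So is the idea of adding the traces of $gh$ and $g^{-1}h$ for unipotent $g$ and $h$; see \cite[Proposition 4.1]{Mem23}. We complete that computation to cover vertical translations. For products of parabolic elements in real hyperbolic space, see \cite[\S4.1]{Gen}; for the separation of cusps by the systole on surfaces, see \cite{FP}.

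\item In \cite{Mem23} the thick point is found on the quotient, by controlling the monodromy of the thin parts and descending a plurisubharmonic function to a subvariety of $\Xb$. We stay in the ball, where the coordinate functions suffice. Our proof of Theorem \ref{A} uses no monodromy, no compactification and no algebraicity of $V$.

\item The depth of cusps is estimated in \cite[\S3]{Mem23} by a separate argument, through traces of commutators and Parker's horoball estimates. Here a better bound is an immediate consequence of the lemma used for Theorem \ref{A}.

\item In \cite{Mem23}, each inequality of the second theorem is split into two cases, according to whether $V$ meets the boundary. The proof uses Mumford's good metrics and the positivity theorems of \cite{BT} and \cite{Mem22}. We replace these by one explicit singular metric and Boucksom's general lower bound for the volume of a line bundle \cite{Bou}. The weight of this metric is the tangent-line modification of the Bergman potential suggested by Bakker and Tsimerman \cite[\S3]{BT}. Twisted Bergman metrics were used to bound canonical volumes by Cadorel \cite{Cad}. For Hilbert modular varieties, \cite{Mem26} also deduces canonical volume bounds from K\"ahler volume bounds, by Hodge theory.
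\end{itemize}

\subsection*{Strategy of proof}
Two unipotent elements of $\Gamma$ which move the same point by less than $\sys(X)/2$ have a common fixed point (Lemma \ref{disjoint}). If $V$ had no thick point, a lift of $V$ would therefore approach the boundary sphere at one point only, which the maximum principle forbids. This gives Theorem \ref{A}. The same lemma, applied to vertical translations, gives large disjoint horoballs. Inside them we damp the Bergman volume form of $V$ until it is bounded along the boundary. Theorem \ref{B} then follows from Theorem \ref{A}.

\section{Background and notation}

We recall standard material from \cite{CG,Gol,Mok} and \cite[\S2]{BT}. Throughout, $s=\sys(X)$.

\subsection{The ball and the Siegel domain}
The K\"ahler form of $\B^n$ is $\omega=-2i\partial\bar\partial\log(1-|z|^2)$, and the metric ball of radius $r$ about $0$ is $\{|z|<\tanh(r/2)\}$. We put $\vol_X(V)=\frac1{m!}\int_V\omega^m$, integrating over the smooth points of $V$ in $X$. If $z$ is a lift of $x\in X$, then $\inj_x(X)=\frac12\inf_{\gamma\in\Gamma\setminus\{1\}}\dist(z,\gamma z)$.

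The Siegel model of $\B^n$ consists of the points $z=(\zeta,w)\in\C^{n-1}\times\C$ at which the height $u=\Im w-|\zeta|^2$ is positive. Its boundary is $\{u=0\}\cup\{\infty\}$. Put
\[
J=\begin{bmatrix}0&0&1\\0&I_{n-1}&0\\1&0&0\end{bmatrix},\qquad
Q(x,y)=y^*Jx,\qquad
\hat z=\begin{bmatrix}iw/2\\ \zeta\\1\end{bmatrix},
\]
so that $Q(\hat z,\hat z)=-u$. In this model
\[
\omega=-2i\partial\bar\partial\log u,\qquad
\cosh\frac{\dist(z,z')}2=\frac{|Q(\hat z,\hat z')|}{\sqrt{u(z)u(z')}}.
\]
The group $\mathrm U(Q)$ acts by holomorphic isometries, doubly transitively on the boundary. An element is hyperbolic exactly when its spectral radius $R$ exceeds $1$, and its translation length is then $2\log R$. In particular,
\begin{equation}\label{tracebound}
|\tr\gamma|\le n+1\quad\text{if $\gamma\in\mathrm U(Q)$ is not hyperbolic.}
\end{equation}
Every element of $\Gamma$ is hyperbolic or unipotent, and the hyperbolic ones move every point by at least $s$.

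\subsection{Unipotent elements}
A nontrivial unipotent isometry fixes exactly one boundary point. If that point is $\infty$, the isometry is a Heisenberg translation
\[
T(\tau,a)=\begin{bmatrix}1&-\tau^*&-a\\0&I_{n-1}&\tau\\0&0&1\end{bmatrix},
\qquad \tau\in\C^{n-1},\quad a\in\C\setminus\{0\},\quad 2\Re a=|\tau|^2.
\]
Its inverse is $T(-\tau,\bar a)$. It preserves $u$, and the distance formula gives
\begin{equation}\label{displacement}
u\cosh\frac{\dist(z,T(\tau,a)z)}2=\big|u+a-2i\Im(\zeta^*\tau)\big|.
\end{equation}
The element $T(0,-it/2)$ is the vertical translation $w\mapsto w+t$.

\subsection{Cusps and the toroidal compactification}\label{toroidal}
This subsection is not needed for Theorem \ref{A}. The parabolic fixed points of $\Gamma$ form finitely many orbits, the cusps. If such a point is placed at $\infty$, its stabilizer in $\Gamma$ consists of Heisenberg translations and contains a shortest vertical translation $w\mapsto w+t$, with $t>0$. The function $u/t$ does not depend on the choice of Siegel coordinates at that point.

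The variety $\Xb$ is smooth and projective. Near a point of $D=\Xb\setminus X$ over the given cusp, $\zeta$ and $q=e^{2\pi iw/t}$ are local coordinates, and $D=\{q=0\}$. The bundle $K_{\Xb}|_D\cong\mathcal O_D(-D)$ is ample.

\section{Systole and separation of cusps}

For $p\in\partial\B^n$, consider the open set
\[
U_p=\{z\in\B^n\mid \dist(z,gz)<s/2\text{ for some unipotent }g\in\Gamma\setminus\{1\}\text{ fixing }p\}.
\]

\begin{lemma}\label{disjoint}
The sets $U_p$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that nontrivial unipotent elements $g,h\in\Gamma$ with different fixed points both move $z$ by less than $s/2$. Then $gh$ and $g^{-1}h$ move $z$ by less than $s$, so neither is hyperbolic. By double transitivity, we may assume that $g=T(\tau,a)$ and $h=JT(\sigma,b)J$. Multiplying the matrices,
\begin{align*}
\tr(gh)&=n+1-2\Re(\tau^*\sigma)+ab,\\
\tr(g^{-1}h)&=n+1+2\Re(\tau^*\sigma)+\bar ab.
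\end{align*}
The mean of the two traces is $n+1+b\Re a$. Its real part is at least $n+1$, since $\Re a\ge0$ and $\Re b\ge0$. By \eqref{tracebound}, both traces must equal $n+1$. Thus $b\Re a=0$, and so $\tau=0$. The first equation now reads $ab=0$, a contradiction.
\end{proof}

\begin{corollary}\label{depth}
If $0<\delta\le2\sinh(s/4)$, the horoballs $\{u>t/\delta\}$ at the parabolic fixed points of $\Gamma$ are pairwise disjoint. That is, the uniform depth of cusps in the sense of \cite{BT} is at least $2\sinh(s/4)$.
\end{corollary}

\begin{proof}
By \eqref{displacement}, the vertical translation $g$ by $t$ satisfies $\sinh\big(\frac12\dist(z,gz)\big)=t/(2u)$. Hence the horoball at $p$ lies in $U_p$.
\end{proof}

\section{Thick points on subvarieties}

\begin{theorem}\label{thick}
Every closed analytic subset $V\subset X$ of positive dimension contains a point $x$ with $\inj_x(X)\ge s/4$.
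\end{theorem}

\begin{proof}
Suppose not, and let $W$ be a positive-dimensional irreducible component of the preimage of $V$ in $\B^n$. Each point of $W$ is moved by less than $s/2$ by some nontrivial element of $\Gamma$, which must be unipotent. So the sets $U_p$ cover $W$. Since $W$ is connected, Lemma \ref{disjoint} gives $W\subset U_p$ for a single $p$.

The set $U_p$ accumulates at no boundary point other than $p$. Indeed, place $p$ at $\infty$, and suppose that points $z_j\in U_p$ tend to another boundary point. Then $u_j\to0$ and $\zeta_j$ is bounded. By \eqref{displacement}, there are nontrivial elements $T(\tau_j,a_j)\in\Gamma$ with
\[
\big|u_j+a_j-2i\Im(\zeta_j^*\tau_j)\big|<u_j\cosh(s/4)\longrightarrow0.
\]
Taking real parts gives $\tau_j\to0$, and then $a_j\to0$. This contradicts the discreteness of $\Gamma$.

In the ball model, $W\cup\{p\}$ is therefore compact. Each coordinate of $z-p$ vanishes at $p$, so its modulus on $W$ attains a maximum. By the maximum principle, every coordinate is constant on $W$. This is impossible, since $\dim W>0$.
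\end{proof}

\section{Volume estimates for subvarieties}

\subsection{The K\"ahler volume}
Since the normalization matters, we recall how the Hwang--To inequality follows from Lelong's Euclidean one.

\begin{lemma}[Hwang--To \cite{HT99,HT02}]\label{HT}
Let $W\subset\B^n$ be a closed analytic subset of pure dimension $m>0$, and let $B$ be a metric ball of radius $r$ centered on $W$. Then
\[
\int_{W\cap B}\omega^m\ge(4\pi)^m\sinh^{2m}(r/2).
\]
\end{lemma}

\begin{proof}
We may take $B=\{|z|<\rho\}$ with $\rho=\tanh(r/2)$. Put $\alpha=\frac i2\bar\partial|z|^2$ and $f=4/(1-|z|^2)$. Then $\beta=d\alpha$ is the Euclidean K\"ahler form and $\omega=d(f\alpha)$, so $\omega^m=d(f^m\alpha\wedge\beta^{m-1})$. As $f$ is constant on $\partial B$, Stokes' theorem on $W$ gives
\[
\int_{W\cap B}\omega^m=\Big(\frac4{1-\rho^2}\Big)^m\int_{W\cap B}\beta^m.
\]
The last integral is at least $(\pi\rho^2)^m$ by Lelong's inequality \cite[Chapter III]{Dem}, and $\rho^2/(1-\rho^2)=\sinh^2(r/2)$.
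\end{proof}

\begin{theorem}\label{kahler}
If $V\subset X$ is a subvariety of dimension $m>0$, then
\[
\vol_X(V)\ge\frac{(4\pi)^m}{m!}\sinh^{2m}(s/8).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thick}, some ball of radius $s/4$ centered on the preimage of $V$ injects into $X$. Apply Lemma \ref{HT} to this ball.
\end{proof}

\subsection{The canonical volume and the degree}
Write $dd^c=\frac i{2\pi}\partial\bar\partial$ and $\theta=\omega/4\pi=dd^c(-\log u)$. For a line bundle $L$ on an $m$-dimensional projective manifold, $\vol(L)=\limsup_k m!\,h^0(kL)/k^m$. This equals $L^m$ when $L$ is nef.

\begin{theorem}[Boucksom {\cite[Theorem 1.2]{Bou}}]\label{boucksom}
Let $L$ be a line bundle on a projective manifold $Y$ of dimension $m$. If $\Theta$ is a closed positive current in $c_1(L)$ with absolutely continuous part $\Theta_{ac}$, then $\vol(L)\ge\int_Y\Theta_{ac}^m$.
\end{theorem}

In particular, if $\Theta$ dominates a K\"ahler form $\eta$ on an open set $Y^\circ$, then $\vol(L)\ge\int_{Y^\circ}\eta^m$.

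\begin{lemma}\label{weight}
If $s\ge11$, there is a continuous function $\phi$ on $X$ such that
\begin{enumerate}
\item $\theta+dd^c\phi\ge0$ as a current;
\item for $1\le m\le n$, the form $e^\phi\theta^m$ has locally bounded coefficients on $\Xb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale the Siegel coordinates at each cusp so that $t=4\pi$. Then $|q|^2=e^{-u-|\zeta|^2}$. Since $2\sinh(11/4)>4\pi$, Corollary \ref{depth} shows that the horoballs $\{u\ge1\}$, modulo their stabilizers, embed in $X$ as disjoint closed neighborhoods of the cusps. Put
\[
\phi=\log u-u+1
\]
on these neighborhoods, and $\phi=0$ elsewhere.

Near such a horoball, $\phi-\log u=\chi(-u)$, where $\chi(x)=x+1$ for $x\le-1$ and $\chi(x)=-\log(-x)$ for $-1\le x<0$. The function $\chi$ is convex and increasing, and $-u$ is plurisubharmonic. This proves (i).

Near a point of $D$ we have
\[
\theta=\frac{dd^c|\zeta|^2}u+\frac i{2\pi}\,\frac{\partial u\wedge\bar\partial u}{u^2},
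\qquad \partial u=-\frac{dq}q-\partial|\zeta|^2.
\]
The second summand of $\theta$ has square zero, so the coefficients of $\theta^m$ are $O(u^{-1}|q|^{-2})$. Since $e^\phi=ue^{1-u}=O(u|q|^2)$, this proves (ii).
\end{proof}

\begin{theorem}\label{canonical}
Assume $s\ge11$, and let $V\subset\Xb$ be a subvariety of dimension $m>0$ which meets $X$. Then
\[
\min\Big\{\frac{\cvol_V}{m^m},\ \frac{\deg_{\Xb}(V)}{n^m}\Big\}\ \ge\ \int_V\theta^m\ \ge\ \sinh^{2m}(s/8).
\]
\end{theorem}

\begin{proof}
The second inequality is Theorem \ref{kahler}. Let $\mu:V'\to V$ be a projective resolution, and let $V^\circ\subset V'$ be a dense Zariski open set which $\mu$ embeds in $X$. In each coordinate chart of $V'$, write $\mu^*(e^\phi\theta^m)$ as $e^\psi$ times the Euclidean volume form.

The ball has holomorphic sectional curvature $-1$ and bisectional curvature at most $-\frac12$. By the Gauss equation, these can only decrease on a complex submanifold. So $\operatorname{Ric}(\mu^*\omega)\le-\frac{m+1}2\mu^*\omega$ on $V^\circ$. Together with Lemma \ref{weight}(i), this gives
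\begin{equation}\label{curvature}
dd^c\psi=-\frac1{2\pi}\operatorname{Ric}(\mu^*\omega)+dd^c(\phi\circ\mu)
\ \ge\ (m+1)\mu^*\theta-\mu^*\theta=m\,\mu^*\theta\quad\text{on }V^\circ.
\end{equation}
By Lemma \ref{weight}(ii), $\psi$ is locally bounded above on $V'$. Hence it extends uniquely as a plurisubharmonic function across the analytic set $V'\setminus V^\circ$ \cite[Chapter I, \S5]{Dem}. The functions $\psi$ are thus the local weights of a singular metric on $K_{V'}$ with positive curvature current. Theorem \ref{boucksom} and \eqref{curvature} give $\cvol_V\ge m^m\int_V\theta^m$.

Now apply the same construction to $\Xb$ itself. We get a metric on $K_{\Xb}$ whose weights are plurisubharmonic and finite on $X$, and whose curvature is at least $n\theta$ on $X$. Pulling it back by $\mu$ and using Theorem \ref{boucksom} again,
\[
\vol(\mu^*K_{\Xb})\ge n^m\int_V\theta^m.
\]
The case $m=1$ shows that $K_{\Xb}$ has positive degree on every curve meeting $X$. It is also ample on $D$, so it is nef. Therefore $\vol(\mu^*K_{\Xb})=\deg_{\Xb}(V)$.
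\end{proof}

\section{Modular curves and the printed constant}

We finish by disproving \eqref{printed}. The systole estimate below rests on the trace congruence used for surfaces by Buser and Sarnak \cite{BS}.

\begin{proposition}\label{example}
For all $n\ge1$ and $k\ge3$, there is a quotient $X=\Gamma\backslash\B^n$ as in the introduction, containing an algebraic curve $V$, such that
\[
2\cosh\big(\sys(X)/2\big)\ge k^2-2,\qquad
\vol_X(V)\le\frac\pi6\,\big|\mathrm{SL}_2(\Z/k)\big|.
\]
\end{proposition}

\begin{proof}
The Picard modular group $G=\mathrm U(Q)\cap\mathrm{GL}_{n+1}(\Z[i])$ projects to a non-uniform lattice in $\mathrm{PU}(Q)$. Consider the homomorphism
\[
\iota:\mathrm{SL}_2(\Z)\to G,\qquad
\begin{bmatrix}a&b\\c&d\end{bmatrix}\longmapsto
\begin{bmatrix}a&0&ib\\0&I_{n-1}&0\\-ic&0&d\end{bmatrix}.
\]
Let $\Lambda_k\subset\mathrm{SL}_2(\Z)$ be the principal congruence subgroup of level $k$. If $\lambda=I+kA\in\Lambda_k$, then $\det\lambda=1$ gives $\tr\lambda=2-k^2\det A$. For a multiple $N$ of $k^2$, define the finite-index subgroup
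\[
G_N=\{\gamma\in G\mid\gamma\equiv\iota(\lambda)\bmod N\text{ for some }\lambda\in\Lambda_k\},
\]
and let $\Gamma$ be its image in $\mathrm{PU}(Q)$.

Suppose that the spectral radius $R$ of $\gamma\in G_N$ satisfies $R+R^{-1}<k^2-2$. Put $y=\tr\gamma-(n-1)$. Then $y\equiv\tr\lambda\bmod N$, so $y\in2+k^2\Z[i]$, and the polynomial
\[
\det(xI-\gamma)-(x-1)^{n-1}(x^2-yx+1)
\]
has coefficients in $N\Z[i]$. The eigenvalues of $\gamma$ have modulus less than $k^2$, so these coefficients are bounded in terms of $n$ and $k$ alone. Fix $N$ larger than that bound. The polynomial then vanishes, which gives $|y|\le R+R^{-1}<k^2-2$. This forces $y=2$, so $\gamma$ is unipotent.

Every element of $\Gamma$ is therefore unipotent, or hyperbolic with translation length $\ell$ satisfying $2\cosh(\ell/2)=R+R^{-1}\ge k^2-2$. In particular, $\Gamma$ is torsion-free, its parabolic elements are unipotent, and the bound on the systole holds.

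The complex geodesic $\mathbb H=\{\zeta=0\}$ is an upper half-plane of curvature $-1$, on which $\iota(\Lambda_k)$ acts by the usual M\"obius transformations of $w/2$. The resulting map $\Lambda_k\backslash\mathbb H\to X$ takes cusps to cusps. In the coordinates of \S\ref{toroidal}, it extends holomorphically to the compact modular curve, sending the added points into $D$. Its image in $X$ is thus an algebraic curve $V$, whose volume is at most the area $\frac\pi6|\mathrm{SL}_2(\Z/k)|$ of $\Lambda_k\backslash\mathbb H$.
\end{proof}

For $k=3$ we have $|\mathrm{SL}_2(\Z/3)|=24$ and $\cosh(s/2)\ge7/2$. Hence
\[
\vol_X(V)\le4\pi,\qquad 4\pi\sinh^2(s/4)\ge5\pi,\qquad 4\pi\sinh^2(s/2)\ge45\pi.
\]
So \eqref{printed} fails for every $n$. It fails even with $\sys(X)/4$ in place of $\sys(X)/2$, although that version holds for compact quotients.

\begin{remark}
Rescaling the metric does not repair \eqref{printed}. For curves it implies the scale-invariant inequality $\vol_X(V)\ge\pi s^2$, which fails for $k=3$ because $s>2$. Nor does a constant factor repair it, since $\vol_X(V)\le\pi k^3/6$ while $\sinh^2(s/2)\ge k^2(k^2-4)/4$.
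\end{remark}

\begin{remark}
The coefficient $1/4$ in Theorem \ref{thick} is optimal. Take $X=\Lambda_k\backslash\mathbb H$. Every $\mathrm{SL}_2(\Z)$-orbit contains a point with imaginary part at least $\sqrt3/2$, and $\Lambda_k$ is normal and contains the translation by $k$. So $\sinh(\inj_x(X))\le k/\sqrt3$ for all $x$, while $\cosh(s/4)\ge k/2$. Thus $\sup_x\inj_x(X)\le s/4+O(1)$ as $k\to\infty$. We do not claim that the coefficient $1/8$ in Theorem \ref{A} is optimal.
\end{remark}

\end{document}
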